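# Polyak Step-sizes in the Stochastic Heavy Ball Method: The Exact Momentum Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

The step-size MomSPS$_{\max}$ of Oikonomou and Loizou (2025) adapts the stochastic Polyak step-size to the Stochastic Heavy Ball method (SHB). Its guarantee for convex and smooth problems restricts the momentum parameter $\beta$ to an interval that shrinks to $\{0\}$ as the step-size bound or the smoothness constant grows. We determine how much of this restriction is needed. For the standard constant $c=1$ and any step-size bound, the method converges on all convex and smooth problems (to a neighborhood, if interpolation fails) **if and only if $\beta\le 1/3$**. For general $c\ge1/2$ the threshold is $(2c-1)/(2c+1)$. Up to and including the threshold, we prove an $O(1/T)$ bound with constants uniform in $\beta$. Above it, we construct a smooth, strongly convex function on which even the deterministic method diverges geometrically. Consequently, the largest safe multiple of the Polyak step-size in SHB is exactly $2(1-\beta)^2/(1+\beta)$. When the ratio $r$ between the largest and smallest possible step-sizes is prescribed, we show that the critical value of $1-\beta$ for $c=1$ has order $(1-1/r)^2$.

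## 1 Introduction

Our object of study is the finite-sum problem
$$\min_{x\in\mathbb R^d}\Big[f(x)=\frac1n\sum_{i=1}^nf_i(x)\Big].\tag{1}$$
Each $f_i$ is convex, $L_i$-smooth and bounded below, and $f$ has a minimizer $x^*$. We write $L=\max_iL_i$. The Stochastic Heavy Ball method, a mini-batch version of the method of Polyak (1964), starts from $x^{-1}=x^0$ and iterates
$$x^{t+1}=x^t-\gamma_t\nabla f_{S_t}(x^t)+\beta(x^t-x^{t-1}).\tag{SHB}$$
Here $\beta\in[0,1)$, the $S_t$ are independent uniform mini-batches of a fixed size, and $f_S$ is the average of the $f_i$ over $S$.

To avoid tuning $\gamma_t$, Oikonomou and Loizou (2025) proposed
$$\gamma_t=(1-\beta)\eta_t,\qquad \eta_t=\min\Big\{\frac{f_{S_t}(x^t)-\ell^*_{S_t}}{c\|\nabla f_{S_t}(x^t)\|^2},\ \gamma_b\Big\},\tag{MomSPS$_{\max}$}$$
where $c,\gamma_b>0$ and $\ell_S^*$ is a lower bound for $f_S$. We state all results in terms of
$$\alpha=\min\Big\{\frac1{2cL},\gamma_b\Big\},\qquad r=\frac{\gamma_b}{\alpha}\ge1,\qquad \kappa=\frac{1+\beta}{1-\beta}.$$

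Their main theorem takes $c=1$ and requires $\beta<1/(2r-1)$. A user who does not know $L$ can therefore certify only $\beta=0$. The authors attribute the restriction to their proof and report good results with $\beta=0.9$. Zhang, Shi and Gu (2026) later covered every $\beta$ by shortening the step. In the present notation they need $c>(1+\sqrt\beta)/(1-\sqrt\beta)$, which excludes $c=1$. Neither work decides whether the original rule converges for all $\beta$, or how long the step may be for a given $\beta$. We answer both questions.

### 1.1 Main Contributions

**⋄ Convergence up to $\beta=1/3$.** If $\kappa\le2c$, then SHB with MomSPS$_{\max}$ converges at the rate $O(1/T)$ to a neighborhood of the solution, whatever $L$ and $\gamma_b$ are. The constants stay bounded at the endpoint.

**⋄ Divergence beyond the threshold.** If $\kappa>2c$, the method can diverge. This happens without noise, with the exact optimal value, and on a smooth, strongly convex function.

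**⋄ The optimal correcting factor.** For $\beta\in(0,1)$, the largest safe multiple of the Polyak step-size is $2(1-\beta)^2/(1+\beta)$. It is two to four times the multiple allowed by Zhang, Shi and Gu (2026). It also improves the leading term of their bound from $O\big(L/((1-\beta)^2T)\big)$ to $O\big(L/((1-\beta)T)\big)$.

**⋄ Tight dependence on the step-size bound.** For $c\ge1$ and any $r$, the condition $\kappa(1-1/r)^2\le2c$ is sufficient. The constant $2$ is the best one valid for all $r$. For each fixed $r>1$, the condition is necessary up to a universal factor.

| Result | Condition | Conclusion |
|---|---|---|
| Oikonomou and Loizou (2025) | $c=1$ and $\kappa(1-1/r)<1$ | $O(1/T+\sigma^2)$ |
| Zhang, Shi and Gu (2026) | $c>\frac{1+\sqrt\beta}{1-\sqrt\beta}$ | $O(1/T+\sigma^2)$ |
| **Theorem 3.1(a)** | $\kappa\le2c$ | $O(1/T+\sigma^2)$ |
| **Theorem 3.1(b)** | $c\ge1$ and $\kappa(1-1/r)^2\le2c$ | $O(1/T+\sigma^2)$ |
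| **Theorem 3.3** | $\kappa>2c$ and $\beta>0$ | divergent example for some $r$ |
| **Theorem 3.5** | $\kappa(1-1/r)^2>512c$ | divergent example for this $r$ |

*Table 1: Results for MomSPS$_{\max}$ on convex and smooth problems. The noise level $\sigma^2$ is defined in Section 3.*

## 2 How the Polyak Step-size Interacts with Momentum

This section recalls the existing guarantee and explains where the number $\kappa$ comes from.

### 2.1 Background on MomSPS$_{\max}$

The quantity $\eta_t$ is the step-size SPS$_{\max}$ of Loizou et al. (2021), with lower bounds in place of infima as in Orvieto et al. (2022). It always lies in $[\alpha,\gamma_b]$.

For $c=1$, Theorem 3.2 of Oikonomou and Loizou (2025) bounds the expected suboptimality of the averaged iterate by $C_1\|x^0-x^*\|^2/T+C_2\sigma^2$, where
$$C_1=\frac{1-\beta}{\alpha(1+\beta-2\beta r)},\qquad C_2=\frac{2r-1-\beta}{1+\beta-2\beta r}.\tag{2}$$
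Their proof turns the momentum term into a difference of two function values, both multiplied by $\eta_t$. It then replaces $\eta_t$ by $\alpha$ in one and by $\gamma_b$ in the other. This step produces the denominator in (2).

### 2.2 Iterate Moving Average and an Energy Identity

Put $\lambda=\beta/(1-\beta)$, so that $\kappa=1+2\lambda$. Define
$$g^t=\nabla f_{S_t}(x^t),\qquad u^t=\eta_tg^t,\qquad v^t=x^t-x^{t-1},\qquad z^t=x^t+\lambda v^t.$$
Then SHB is equivalent to either of the relations
$$u^t=\lambda v^t-(1+\lambda)v^{t+1},\qquad z^{t+1}=z^t-u^t.\tag{3}$$
The second is the Iterate Moving Average form of Sebbouh et al. (2021). Adding a kinetic term to $\|z^t-x^*\|^2$ handles the momentum without comparing function values.

**Proposition 2.1.** *Let*
$$V_t=\|z^t-x^*\|^2+\beta(1+\lambda)^2\|v^t\|^2,\qquad I_t=\|z^t-x^*\|^2-(1+\lambda)^2\|v^t\|^2.$$
*Then*
$$V_{t+1}-V_t=\kappa\|u^t\|^2-2\langle u^t,x^t-x^*\rangle-\beta\kappa\|u^t+v^t\|^2,\tag{4}$$
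$$I_{t+1}-I_t=\kappa\|v^t\|^2-2\langle u^t,x^t-x^*\rangle.\tag{5}$$

Under interpolation, convexity gives the sector inequality $\langle u^t,x^t-x^*\rangle\ge c\|u^t\|^2$. Hence $V_t$ is non-increasing when $\kappa\le2c$.

The same boundary arises from the circle criterion for constant step-sizes on possibly non-convex functions with sector-bounded gradients (Ugrinovskii et al., 2022). For constant step-sizes on *convex* functions, that criterion is very conservative. It allows steps of order $(1-\beta)^2/L$, whereas steps of order $(1-\beta)/L$ are safe (Ghadimi et al., 2015). We show that for the Polyak step-size the boundary is exact, even under strong convexity.

## 3 Convergence Analysis

We now state the results. Auxiliary lemmas are in Appendix B and the proofs are in Appendix C. Throughout, the $f_i$ are as in (1), the $x^t$ are the iterates of SHB with MomSPS$_{\max}$, and
$$\overline x^T=\frac1T\sum_{t=0}^{T-1}x^t,\qquad \sigma^2=\mathbb E[f_{S_t}(x^*)-\ell^*_{S_t}]<\infty.$$
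The problem is *interpolated* when $\sigma^2=0$.

### 3.1 Convergence up to the threshold

**Theorem 3.1.**

*(a) Suppose that $\kappa\le2c$, and let $\theta=\min\{1,2-\kappa/c\}\in[0,1]$. Then*
$$\mathbb E[f(\overline x^T)-f(x^*)]\le\frac{\|x^0-x^*\|^2}{\alpha T}+\Big(\frac{4r}{1+\theta}-1\Big)\sigma^2.$$
*If $\sigma^2=0$, the right-hand side can be replaced by $\|x^0-x^*\|^2/(2\alpha T)$, and $\gamma_b=\infty$ is allowed.*

*(b) Suppose that $c\ge1$ and $\kappa(1-1/r)^2\le2c$. Then*
$$\mathbb E[f(\overline x^T)-f(x^*)]\le\frac{3\|x^0-x^*\|^2}{\alpha T}+\frac{12\beta\kappa\,[f(x^0)-f(x^*)]}{T}+36\,r\sigma^2.$$

For $c=1$, part (a) covers all $\beta\le1/3$. Its leading constant $1/\alpha$ never exceeds $C_1$ in (2), and at $\beta=0$ both of its constants agree with (2).

For $c=1$, part (b) covers
$$\beta\le\frac{r^2+2r-1}{3r^2-2r+1}.$$
For every $r>1$ this range strictly contains the range $\beta<1/(2r-1)$.

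Some term that grows as $\beta\to1$ is unavoidable in (b). Take $f(x)=x^2/2$, $c=1$, $\gamma_b=1/2$ and $x^0=1$. For each fixed $T$, we have $f(\overline x^T)\to1/2$ as $\beta\to1$. The constants (2) would give the bound $2/T$ here. The discrepancy comes from a summand containing $f(x^{-1})$ that is dropped in their derivation, and it does not affect the order $O(1/T)$.

Choosing $c=\kappa/2$ in part (a) gives a rule for arbitrary momentum.

**Corollary 3.2 (Arbitrary momentum).** *For every $\beta\in[0,1)$, SHB with*
$$\gamma_t=\min\Big\{\frac{2(1-\beta)^2}{1+\beta}\cdot\frac{f_{S_t}(x^t)-\ell^*_{S_t}}{\|\nabla f_{S_t}(x^t)\|^2},\ (1-\beta)\gamma_b\Big\}$$
*satisfies, with $r=\max\{1,\kappa L\gamma_b\}$,*
$$\mathbb E[f(\overline x^T)-f(x^*)]\le\max\Big\{\kappa L,\frac1{\gamma_b}\Big\}\frac{\|x^0-x^*\|^2}{T}+(4r-1)\sigma^2.$$

In comparison, Theorem 2 of Zhang, Shi and Gu (2026) needs a factor smaller than $(1-\sqrt\beta)^2$ in front of the Polyak ratio. Its coefficient of $\|x^0-x^*\|^2/T$ is at least $4L/\big((1+\beta)(1-\sqrt\beta)^2\big)$.

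### 3.2 Divergence beyond the threshold

**Theorem 3.3.** *Let $\beta\in(0,1)$ and $c>0$ satisfy $\kappa>2c$, and let $\gamma_b\in(0,\infty]$. There are a dimension $d$, a smooth and strongly convex $f:\mathbb R^d\to\mathbb R$, and a point $x^0$ with the following property. For $n=1$ and $\ell^*=\min f$, both $f(x^T)$ and $f(\overline x^T)$ tend to infinity geometrically.*

**Corollary 3.4 (Exact threshold).** *Fix $c\ge1/2$ and $\gamma_b\in(0,\infty]$. We have $\mathbb E f(\overline x^T)\to f(x^*)$ for every interpolated problem (1) and every $x^0$ if and only if*
$$\beta\le\frac{2c-1}{2c+1}.$$

In particular, for $\beta>0$ the factor in Corollary 3.2 cannot be increased.

Theorem 3.3 is a worst-case statement. Its function has a large dimension and a large condition number, so it does not conflict with the good behavior seen in experiments. The next result shows that stochastic divergence also occurs in the plane, as soon as the step-size is allowed to vary.

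**Theorem 3.5.** *Let $r>1$, $c>0$ and $\gamma_b=r/(2c)$. Let $\Omega$ be the rotation of $\mathbb R^2$ by $\pi/4$, and set*
$$f_0(x)=\tfrac12(x_1)_+^2+\tfrac1{2r}(x_2)_+^2,\qquad f_i(x)=f_0(\Omega^ix),\quad i=1,\dots,8.$$
*Use batch size one and $\ell_i^*=0$. This problem is interpolated, with $L=1$, $\gamma_b/\alpha=r$ and $f(x)=\frac{1+1/r}{8}\|x\|^2$. If $\kappa(1-1/r)^2>512c$, then $\limsup_T\mathbb Ef(\overline x^T)=\infty$ for every $x^0\ne0$.*

Now take $c=1$. Let $\beta^*(r)$ be the supremum of all $b\le1$ such that, for every $\beta<b$, we have $\mathbb Ef(\overline x^T)\to f(x^*)$ on all interpolated instances with $\gamma_b/\alpha\le r$. The three theorems give the following description of $\beta^*$.

**Corollary 3.6 (Prescribed step-size ratio).** *For $r\ge1$ and $y=1-1/r$,*
$$\frac{2y^2}{512+y^2}\le1-\beta^*(r)\le\frac{2y^2}{2+y^2}.$$
*Moreover, $\lim_{r\to\infty}\beta^*(r)=1/3$.*

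We do not determine the exact value of $\beta^*(r)$ for $1<r<\infty$.

# Supplementary Material

Appendix A discusses further literature, Appendix B collects the tools, and Appendix C proves the three theorems.

## A Further Related Work

**Other Polyak rules with momentum.** Wang et al. (2023) analyze a Polyak step-size applied to a moving average of gradients. Gower et al. (2025) and Oikonomou and Loizou (2026) add the term $\lambda\langle g^t,v^t\rangle$ to the numerator of the step-size. These are different algorithms, and our counterexamples do not apply to them. Zhang, Shi and Gu (2026) also treat line search and strongly convex or non-convex objectives, which we do not pursue.

**The constant $1/3$.** Alvarez and Attouch (2001) proved convergence of the inertial proximal method for inertia below $1/3$. Energies that combine distances with a kinetic term, like $V_t$, are standard in that literature. The telescoping of function values in Theorem 3.1(b) follows Ghadimi et al. (2015) and Sebbouh et al. (2021).

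**Negative results.** Lessard et al. (2016) and Goujaud et al. (2023) exhibit cycles of the heavy ball method with constant step-sizes. Like the latter, we prescribe a trajectory first and then recover a function through the interpolation conditions of Taylor et al. (2017). Orabona and D'Orazio (2025) show that the Polyak method without momentum can cycle when the optimal value is underestimated. Our examples use exact optimal values.

## B Technical Preliminaries

### B.1 Basic Inequalities

A convex, $L$-smooth function $F$ with lower bound $\ell$ satisfies
$$F(y)\ge F(x)+\langle\nabla F(x),y-x\rangle+\tfrac1{2L}\|\nabla F(x)-\nabla F(y)\|^2,\qquad\|\nabla F(x)\|^2\le2L(F(x)-\ell).\tag{6}$$
The first inequality is in Theorem 2.1.5 of Nesterov (2018). The second follows from one gradient step of length $1/L$.

Write $h_t=f_{S_t}(x^t)-\ell^*_{S_t}$ and $h_t^*=f_{S_t}(x^*)-\ell^*_{S_t}$. By (6) and the definition of $\eta_t$,
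$$\alpha\le\eta_t\le\gamma_b,\qquad\eta_t\|g^t\|^2\le h_t/c.\tag{7}$$
If $g^t=0$, the value of $\eta_t$ does not affect the iterates, and we set $\eta_t=\alpha$.

### B.2 Proof of Proposition 2.1

From (3),
$$\|z^{t+1}-x^*\|^2-\|z^t-x^*\|^2=-2\langle u^t,x^t-x^*\rangle-2\lambda\langle u^t,v^t\rangle+\|u^t\|^2,$$
$$(1+\lambda)^2\big(\|v^{t+1}\|^2-\|v^t\|^2\big)=-\kappa\|v^t\|^2-2\lambda\langle u^t,v^t\rangle+\|u^t\|^2.$$
Subtracting gives (5). Adding $\beta$ times the second line to the first gives (4), because $\lambda(1+\beta)=\beta\kappa$ and $1+\beta+\beta\kappa=\kappa$. ∎

### B.3 Realizing a Trajectory

For a sequence $\xi$ in a Hilbert space, define
$$(\mathsf U\xi)^t=\kappa\xi^t-\lambda\xi^{t-1}-(1+\lambda)\xi^{t+1}.$$
By (3), SHB says exactly that $u=\mathsf Ux$. For a point $\zeta$ and a number $q\ge0$, define
$$Q^\xi_t(\zeta,q)=\langle(\mathsf U\xi)^t,\xi^t-\zeta\rangle-c(1-q)\|(\mathsf U\xi)^t\|^2.$$
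This is the rescaled slack in the convexity inequality between $\xi^t$ and a point $\zeta$ whose function value is $q$ times as large. It is non-decreasing in $q$ and additive over orthogonal components.

**Lemma B.1.** *Let $(x^t)_{t\ge-1}$ be a sequence in $\mathbb R^d$ with $x^{-1}=x^0$. Let $u=\mathsf Ux$, and let $F_t>0$ for $t\ge0$. Add an index $*$ with $x^*=0$ and $F_*=0$. Suppose that for some $C$, all $t\ge0$ and all $s\in\{*,0,1,\dots\}\setminus\{t\}$,*
$$\|x^t\|^2\le CF_t,\qquad F_t/C\le\|u^t\|^2\le CF_t,\qquad Q^x_t(x^s,F_s/F_t)\ge F_t/C.$$
*Then there is a smooth, strongly convex $f$ with $\min f=f(0)=0$ and $f(x^t)=F_t$. For $\ell^*=0$ and every $\gamma_b\ge cC$, the iterates of the method on $f$ are the $x^t$.*

*Proof.* Put $g^t=F_tu^t/(c\|u^t\|^2)$ and $g^*=0$. Then $F_t/(c\|g^t\|^2)=c\|u^t\|^2/F_t\le cC$, and this ratio times $g^t$ equals $u^t$. So it suffices to find $f$ with value $F_t$ and gradient $g^t$ at each $x^t$, including $t=*$.

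Let $D_{ts}=F_s-F_t-\langle g^t,x^s-x^t\rangle$. For $t\ge0$ and $s\ne t$,
$$D_{ts}=\frac{F_t}{c\|u^t\|^2}\,Q^x_t(x^s,F_s/F_t)\ge\frac{F_t}{cC^2}.$$
Since $\|g^t\|^2\le CF_t/c^2$, Young's inequality also gives $D_{ts}\ge F_s/2-C'F_t$ for a constant $C'$. Finally, $D_{*s}=F_s$. Hence there is an $\varepsilon>0$ with $D_{ts}\ge\varepsilon(F_s+F_t)$ for all $s\ne t$.

Set $\hat F_t=F_t-\frac\mu2\|x^t\|^2$ and $\hat g^t=g^t-\mu x^t$. For small $\mu>0$ and large $\Lambda$, it follows that for all $s,t$,
$$\hat D_{ts}:=\hat F_s-\hat F_t-\langle\hat g^t,x^s-x^t\rangle=D_{ts}-\tfrac\mu2\|x^s-x^t\|^2\ge\tfrac1{2\Lambda}\|\hat g^s-\hat g^t\|^2.$$
These are the conditions of Taylor et al. (2017). As our index set is infinite, we give the extension explicitly. Let
$$\psi(\zeta)=\sup_t\Big\{\hat F_t+\langle\hat g^t,\zeta-x^t\rangle+\tfrac1{2\Lambda}\|\hat g^t\|^2\Big\}.$$
At $\zeta^s=x^s-\hat g^s/\Lambda$, the term with index $t$ equals
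$$\hat F_s-\tfrac1{2\Lambda}\|\hat g^s\|^2-\hat D_{ts}+\tfrac1{2\Lambda}\|\hat g^s-\hat g^t\|^2,$$
which is largest for $t=s$. Thus $\psi$ is proper, closed and convex, and $\hat g^s\in\partial\psi(\zeta^s)$.

The Moreau envelope $\hat f(x)=\min_\zeta\{\psi(\zeta)+\frac\Lambda2\|x-\zeta\|^2\}$ is convex and $\Lambda$-smooth. At $x^s$ the minimum is attained at $\zeta^s$, so $\hat f(x^s)=\hat F_s$ and $\nabla\hat f(x^s)=\hat g^s$. Take $f=\hat f+\frac\mu2\|\cdot\|^2$. ∎

## C Proofs of the Main Results

### C.1 Proof of Theorem 3.1

We split $\eta_t$ into a constant $a$ and a fluctuation. Function values absorb the constant, and the kinetic term absorbs the fluctuation.

**Lemma C.1.** *Fix $a\ge0$ and $\delta\in[0,1)$. Let*
$$\kappa_t=1+\beta+\beta\kappa(1-a/\eta_t)^2,\qquad m_t=\min\{2\alpha,\ (2-\kappa_t/c)\eta_t+2\delta\alpha\}.$$
*Then*
$$V_{t+1}-V_t+2a\beta\kappa\,[f_{S_t}(x^t)-f_{S_t}(x^{t-1})]\le-m_th_t+\frac{2\gamma_b}{1-\delta}h_t^*.$$
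*If $h_t^*=0$, this holds for $\delta=1$ with the last term omitted, even when $\gamma_b=\infty$.*

*Proof.* In (4), use
$$\|u^t+v^t\|^2\ge2a\langle g^t,u^t+v^t\rangle-a^2\|g^t\|^2$$
and the convexity inequality $\langle g^t,v^t\rangle\ge f_{S_t}(x^t)-f_{S_t}(x^{t-1})$. Since $\kappa\eta_t^2-\beta\kappa(2a\eta_t-a^2)=\kappa_t\eta_t^2$, the left-hand side of the lemma is at most
$$\kappa_t\eta_t^2\|g^t\|^2-2\eta_t\langle g^t,x^t-x^*\rangle.\tag{8}$$

Let $g_*=\nabla f_{S_t}(x^*)$. Young's inequality gives $\|g^t-g_*\|^2\ge\delta\|g^t\|^2-\frac{\delta}{1-\delta}\|g_*\|^2$, and (6) gives $\|g_*\|^2\le2Lh_t^*$. Using (6) again,
$$2\langle g^t,x^t-x^*\rangle\ge2(h_t-h_t^*)+\frac1L\|g^t-g_*\|^2\ge2h_t+\frac\delta L\|g^t\|^2-\frac{2h_t^*}{1-\delta}.$$
If $h_t^*=0$, then $g_*=0$, and this holds for $\delta=1$ without the last term.

By (7), the expression (8) is therefore at most
$$-2\eta_th_t+\Big(\kappa_t\eta_t-\frac\delta L\Big)_+\frac{h_t}{c}+\frac{2\gamma_b}{1-\delta}h_t^*.$$
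The coefficient of $-h_t$ is $\min\{2\eta_t,(2-\kappa_t/c)\eta_t+\delta/(cL)\}$. It is at least $m_t$, because $\eta_t\ge\alpha$ and $1/(cL)\ge2\alpha$. ∎

Suppose that $m_t\ge m$ for a constant $m>0$. Since $S_t$ is independent of $(x^t,x^{t-1})$, the function values in Lemma C.1 telescope in expectation. Also $\mathbb Eh_t=\mathbb E[f(x^t)-f(x^*)]+\sigma^2$ and $\mathbb Eh_t^*=\sigma^2$. Sum over $t<T$, and use $V_0=\|x^0-x^*\|^2$, $V_T\ge0$ and Jensen's inequality. This gives
$$\mathbb E[f(\overline x^T)-f(x^*)]\le\frac{\|x^0-x^*\|^2+2a\beta\kappa[f(x^0)-f(x^*)]}{mT}+\Big(\frac{2\gamma_b}{(1-\delta)m}-1\Big)\sigma^2.\tag{9}$$

**Part (a).** Take $a=0$. Then $\kappa_t=\kappa$ and $(2-\kappa/c)\eta_t\ge\theta\alpha$. With $\delta=(1-\theta)/2$ we may take $m=\alpha$, and (9) is the claim. If $\sigma^2=0$, then $h_t^*=0$ almost surely, and $\delta=1$ allows $m=2\alpha$.

**Part (b).** Let $w=1/r$, $y=1-w$ and $a=2\alpha/(1+w)$. Since $\eta_t\in[\alpha,\alpha/w]$, we have $|1-a/\eta_t|\le y/(1+w)$. The hypothesis $\kappa y^2\le2c$ is equivalent to $\beta\le(2c-y^2)/(2c+y^2)$. Using both forms,
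$$\frac{\kappa_t}{c}\le\frac{1+\beta}{c}+\frac{2\beta}{(1+w)^2}\le\frac{2}{(1+w)^2}\Big(1+\frac{8w}{2c+y^2}\Big).$$
Since $c\ge1$, the right-hand side is at most
$$\frac{2(3+6w+w^2)}{3+4w+w^4}\le2+\frac{4w}{3}.$$
Hence $(2-\kappa_t/c)\eta_t\ge-\frac43w\gamma_b=-\frac43\alpha$. With $\delta=5/6$ we may take $m=\alpha/3$. The claim follows from (9) and $a\le2\alpha$. ∎

### C.2 Proof of Theorem 3.3

Fix $\beta\in(0,1)$ with $\kappa>2c$. The last term of (4) is small when the velocity changes slowly, so a slowly turning trajectory can gain energy. Along such a trajectory, however, convexity forces the function values to decrease.

We therefore work in phases. Within a phase, the distance to the minimizer grows by a large factor while the function values eventually fall. The last step of the phase spends this gain on a push into an orthogonal subspace. There the function is larger, and a magnified copy of the phase begins.

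#### Step 1: A scalar sequence

Let $b_+=c(1-e^{-1/c})<1$. Choose $\omega\in(0,1)$ so small that $b_-=c(e^{(1-\omega)/c}-1)>1$. For $t\in\mathbb Z$, put
$$\pi_t=-t-\omega\beta^t,\qquad\Phi_t=e^{\pi_t/c}.$$
By avoiding countably many values of $\omega$, we may assume that the $\pi_t$ are distinct.

The sequence $\pi$ is concave and tends to $-\infty$ as $|t|\to\infty$. It satisfies $\pi_t-\pi_{t+1}<1$ for all $t$, and $\pi_t-\pi_{t+1}>1-\omega$ for $t\ge0$. Moreover $\mathsf U\pi\equiv1$, so
$$Q_t^\pi(\pi_s,\Phi_s/\Phi_t)=\phi(\pi_s-\pi_t),\qquad\text{where }\phi(x)=c(e^{x/c}-1)-x.\tag{10}$$
The function $\phi$ is positive away from $0$ and tends to $\infty$ at $-\infty$. Therefore
$$\delta_1:=\inf\{\phi(\pi_s-\pi_t):t\in\{-1,0\},\ s\ne t\}>0.$$

#### Step 2: A growing sequence

Choose $\tau\in(0,1]$ with $m:=(\kappa-\tau)/2>c$. For $a>0$, let $\rho=e^{a\tau}>1$. Let $y^t\in L^2(\mathbb R)$ be the positive multiple of the function $e^{-2a(\,\cdot\,-t)^2}$ that has norm $\rho^t$. Then
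$$\langle y^s,y^t\rangle=\rho^{s+t}e^{-a(s-t)^2}.$$

**Lemma C.2.** *For small enough $a$, there is a $\delta_2>0$ such that for all distinct $s,t\ge0$,*
$$Q_t^y(0,0)\ge\delta_2\rho^{2t},\qquad Q_t^y(y^s,\Phi_s/\Phi_t)\ge\delta_2\rho^{2t}.$$

*Proof.* Direct calculation gives $\langle(\mathsf Uy)^t,y^{t+j}\rangle=\rho^{2t}H(j)$, where
$$H(j)=e^{-aj(j-\tau)}\big[\kappa-\lambda e^{-a(\tau+2j+1)}-(1+\lambda)e^{a(\tau+2j-1)}\big].$$
Since $e^x\ge1+x$, the bracket is at most $2a(m-j)$. Also $j(j-\tau)\ge0$ for integers $j$. Hence $H(j)\le2a(m-j)_+$ for all $j\in\mathbb Z$.

For fixed $j$, we have $H(j)/(2a)\to m-j$ as $a\to0$. Furthermore $\|(\mathsf Uy)^t\|^2=\rho^{2t}G$, where
$$G=\kappa H(0)-\lambda H(-1)-(1+\lambda)H(1),$$
so $G/(2a)\to1$.

Given $\epsilon\in(0,1)$, take $a$ so small that $H(0)/(2a)\ge m-\epsilon$ and $|G/(2a)-1|\le\epsilon$. Then
$$\frac{Q_t^y(0,0)}{2a\rho^{2t}}\ge m-c-(1+c)\epsilon.$$
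With $j=s-t$ and $q=\Phi_s/\Phi_t$, we also have
$$\frac{Q_t^y(y^s,q)}{2a\rho^{2t}}\ge\min\{m,j\}-\epsilon-c(1-q)\frac{G}{2a}.\tag{11}$$

- If $j\ge1$, then $e^{-j/c}\le q\le1$. Bernoulli's inequality gives $0\le c(1-q)\le\min\{c,jb_+\}$. So (11) is at least $\min\{m-c,1-b_+\}-(1+c)\epsilon$.
- If $j\le-1$, then $q\ge e^{|j|(1-\omega)/c}$, and hence $c(q-1)\ge|j|b_-$. So (11) is at least $|j|\big((1-\epsilon)b_--1\big)-\epsilon$.

For small $\epsilon$, all three lower bounds exceed a positive constant independent of $s$ and $t$. ∎

Fix such an $a$ from now on.

#### Step 3: One phase

**Lemma C.3.** *There exist a finite-dimensional Euclidean space $\mathcal H$, a unit vector $e\in\mathcal H$, a bounded sequence $(\xi^t)_{t\in\mathbb Z}$ in $\mathcal H$, numbers $R>1$ and $\delta>0$, and positive numbers $\Psi_0,\dots,\Psi_{K-1}$, of which the last is the smallest, such that $w=\mathsf U\xi$ has the following properties.*

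1. *We have $\xi^t=0$ for $t<0$, and $\langle\xi^t,e\rangle\ge1$ for $t\ge0$.*
2. *The vector $w^{-1}$ is a negative multiple of $e$. We have $w^t\ne0$ for $0\le t<K$, and $w^t=0$ for $t\ge K$.*
3. *For $0\le t<K$, each of the quantities*
$$\text{(A) } Q_t^\xi(0,0),\qquad\text{(B) } Q_t^\xi\Big(\xi^s,\frac{\Psi_s}{\Psi_t}\Big)\ \ (0\le s<K,\ s\ne t),\qquad\text{(C) } Q_t^\xi\Big(\xi^s,\frac{R^2\Psi_{K-1}}{\Psi_t}\Big)\ \ (s\ge K)$$
*is at least $\delta$. For $t=K-1$, each is at least $\delta+cR^2\|w^{-1}\|^2$.*

*Proof.* We build the phase on a time interval $\{-\nu,\dots,N\}$, with the values $\Phi_t$, and shift time at the end. The large integer $\nu$ is chosen last.

**Construction.** Let $N$ be the least positive integer with $\pi_N<\pi_{-\nu}$, and let $P=\pi_{-\nu}-\pi_{-\nu-1}$. Then
$$N=\omega\beta^{-\nu}-\nu+O(1),\qquad P=\omega\beta^{-\nu}/\lambda-1.$$
So $N,P\to\infty$ and $P=O(N)$ as $\nu\to\infty$. For large $\nu$, concavity and the minimality of $N$ give
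$$\pi_t\ge\pi_N\ge\pi_{-\nu}-1\qquad(-\nu\le t\le N).$$
In particular, $\Phi_N$ is the smallest value in the phase.

For $t\le N+1$, define
$$p_t=\begin{cases}0,&t<-\nu,\\ \pi_t-\pi_{-\nu-1},&t\ge-\nu,\end{cases}\qquad\tilde y^t=\begin{cases}0,&t<0,\\ y^t,&t\ge0.\end{cases}$$
Continue both sequences by requiring that $\mathsf U$ vanish at all times $t>N$. For $s>N$ this means
$$p_s=p_N+\vartheta_s(p_{N+1}-p_N),\qquad\tilde y^s=y^N+\vartheta_s(y^{N+1}-y^N),\tag{12}$$
where $\vartheta_s=\sum_{i<s-N}\beta^i\in[1,1+\lambda]$.

Let $\mathcal H=\mathbb R\oplus\operatorname{span}(y^0,\dots,y^{N+1})$ and $e=(1,0)$. Put $\xi^t=(p_t,\varepsilon\tilde y^t)$, with $\varepsilon>0$ chosen below. Each of (A)–(C) is a $p$-part plus $\varepsilon^2$ times a $\tilde y$-part.

**The $p$-part.** We have $(\mathsf Up)_t=1$ for $-\nu\le t\le N$, and $(\mathsf U\xi)^{-\nu-1}=-(1+\lambda)Pe$. Also $p_t\ge P-1$ for $-\nu\le t\le N$, and $P-2-\lambda\le p_s\le p_N$ for $s>N$. For large $\nu$, this gives properties 1 and 2 after the shift.

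The $p$-part of (A) is $p_t-c$, which is at least $\delta_1$ for large $\nu$. By (10), the $p$-part of (B) is $\phi(\pi_s-\pi_t)$. For any $R\ge1$, the $p$-part of (C) is at least $\phi(\pi_N-\pi_t)$, because $p_s\le p_N$.

Thus all $p$-parts are non-negative. They are at least $\delta_1$ for $t\in\{-1,0\}$, and they have a positive infimum over $-\nu\le t\le-2$.

**The $\tilde y$-part.** Let $\tilde w=\mathsf U\tilde y$. For $t\le-2$ we have $\tilde w^t=0$, so the $\tilde y$-parts vanish. For $1\le t\le N$ we have $\tilde w^t=(\mathsf Uy)^t$. The two remaining vectors,
$$\tilde w^{-1}=-(1+\lambda)y^0,\qquad\tilde w^0=\kappa y^0-(1+\lambda)y^1,$$
are non-zero and independent of $\nu$.

The quantities $H(j)$, $\langle y^0,y^j\rangle$ and $\langle y^1,y^j\rangle$ decay faster than any exponential as $j\to\infty$. Hence there is a $C_0$, independent of $\nu$, with
$$|\langle\tilde w^t,y^k\rangle|\le C_0e^{-(k-t)/c}\|\tilde w^t\|^2\qquad(-1\le t\le N,\ k\ge t).\tag{13}$$
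Note that $|1-\vartheta_s|+\vartheta_s\le\kappa$ and $\Phi_N/\Phi_t\ge e^{-(N-t)/c}$. So (12) and (13) give
$$|\langle\tilde w^t,\tilde y^s\rangle|\le\kappa C_0\frac{\Phi_N}{\Phi_t}\|\tilde w^t\|^2\qquad(s>N).$$
Fix $R>1$ with $cR^2\ge\kappa C_0$. Then the $\tilde y$-part of (C) is at least that of (A). The same is true of (B) when $s<0$, since $\tilde y^s=0$.

By Lemma C.2, all $\tilde y$-parts are therefore at least $\delta_2\rho^{2t}$ for $1\le t\le N$. By (13), for $t\in\{-1,0\}$ they are at least $-C'$, where
$$C'=(2C_0+c)\max\{\|\tilde w^{-1}\|^2,\|\tilde w^0\|^2\}.$$

**Choice of $\varepsilon$ and $\nu$.** Fix $\varepsilon$ with $\varepsilon^2C'\le\delta_1/2$. Neither $R$ nor $\varepsilon$ depends on $\nu$. For every large $\nu$, the quantities (A)–(C) now have a positive infimum. At $t=N$ they are at least $\varepsilon^2\delta_2\rho^{2N}$. Since $\rho>1$ and $P=O(N)$, we can choose $\nu$ so that
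$$\varepsilon^2\delta_2\rho^{2N}>cR^2(1+\lambda)^2P^2.$$
Finally, shift time by $\nu$, and put $K=\nu+N+1$ and $\Psi_t=\Phi_{t-\nu}$. Property 3 holds for a small $\delta>0$. ∎

#### Step 4: Joining the phases

We work in the orthogonal sum $\mathbb Re_0\oplus\mathcal H^M$, where $e_0$ is a unit vector and $M\ge2$ is large. Let $J_k$ embed $\mathcal H$ as the copy with number $k\bmod M$. The coordinate $e_0$ serves only to start the method from rest.

Let $b_{-1}=b$ and $b_t=b-1+\beta^t$ for $t\ge0$, with $b$ chosen below. Define
$$x^t=b_te_0+\sum_{k\ge0}R^kJ_k\,\xi^{t-1-kK}\qquad(t\ge-1).\tag{14}$$
Each sum is finite, and $x^{-1}=x^0=be_0$.

We say that $t=1+kK+i$ with $0\le i<K$ lies in phase $k$, and we set $F_t=R^{2k}\Psi_i$. For $u=\mathsf Ux$, property 2 gives
$$u^0=e_0+J_0w^{-1},\qquad u^t=R^kJ_kw^i+\mathbf 1_{\{i=K-1\}}R^{k+1}J_{k+1}w^{-1}.$$
Thus in phase $k$ we have $u^t\perp e_0$ and
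$$\|u^t\|\asymp R^k,\qquad F_t\asymp R^{2k},\qquad\|x^t-b_te_0\|=O(R^k),\tag{15}$$
with constants independent of $M$ and $b$.

**Times $t\ge1$.** Let $t=1+kK+i$, let $s\ne t$, and put $q=F_s/F_t$. The value $F_0>0$ is arbitrary for now. We claim that for large $M$,
$$Q_t^x(x^s,q)\ge\tfrac\delta2R^{2k}.\tag{16}$$

First suppose that $s$ lies in a phase $l\ge k+M$. By (15),
$$Q_t^x(x^s,q)\ge C^{-1}R^{2l}-CR^{k+l}-CR^{2k}$$
for a constant $C$ independent of $M$. This implies (16) for large $M$.

Otherwise, $s\in\{*,0\}$ or $s$ lies in a phase $l<k+M$. The vector $u^t$ lies in the copies $k$ and $k+1$. Consider the summands of (14), for $x^s$ or $x^t$, that lie in these two copies. Apart from those with index $k$ or $k+1$, the non-zero ones have index at most $k+1-M$. Their total norm is $O(R^{k-M})$. Hence
$$\frac{Q_t^x(x^s,q)}{R^{2k}}=Q_i^\xi(\xi^{s-1-kK},q)+\mathbf 1_{\{i=K-1\}}R^2\Big[-\langle w^{-1},\xi^{s-1-(k+1)K}\rangle-c(1-q)\|w^{-1}\|^2\Big]+O(R^{-M}).$$
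For $s=*$, both $\xi$-terms involving $s$ are read as $0$.

By properties 1 and 2, the bracket is at least $-c\|w^{-1}\|^2$. For the first term there are three cases.

- If $s=*$ or $s$ precedes phase $k$, it is at least the quantity (A).
- If $s$ lies in phase $k$, it is a quantity (B).
- If $s$ lies in a later phase, then $q\ge R^2\Psi_{K-1}/\Psi_i$, so it is at least a quantity (C).

Property 3 gives the lower bound $\delta-O(R^{-M})$. This proves (16), and we fix $M$.

**Time $0$.** Choose $b>c\|u^0\|^2$, so that $Q_0^x(0,0)=b-c\|u^0\|^2>0$. For $s\ge1$,
$$Q_0^x(x^s,F_s/F_0)\ge Q_0^x(0,0)-\|u^0\|\|x^s\|+c\|u^0\|^2F_s/F_0.$$
By (15), $\sup_{s\ge1}\|x^s\|/F_s<\infty$. So for a small enough $F_0>0$, the right-hand side is at least $Q_0^x(0,0)$ for all $s\ge1$.

**Conclusion.** All hypotheses of Lemma B.1 now hold for some $C$. We obtain a smooth, strongly convex $f$ whose iterates are (14) whenever $\gamma_b\ge cC$. Multiplying $f$ by a constant divides the Polyak ratio by that constant and leaves the uncapped iteration unchanged. A large multiple of $f$ therefore works for the given $\gamma_b$.

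By (15), $f(x^T)$ grows geometrically. For the average, consider the linear functional $x\mapsto\sum_{j<M}\langle x,J_je\rangle$. By property 1, it is non-negative at every iterate and at least $R^k$ in phase $k$. So $\|\overline x^T\|\ge R^k/(T\sqrt M)$ when $T-1$ lies in phase $k$. By strong convexity, $f(\overline x^T)$ grows geometrically as well. ∎

### C.3 Proof of Theorem 3.5

Here the step-sizes are correlated with the gradients so that the mean update exerts a torque. Write $p\wedge q=p_1q_2-p_2q_1$, and let $\mathbb E_t$ denote expectation conditional on the past.

Summing $f_0$ over the four quarter-turns of $x$ gives $\frac{1+1/r}2\|x\|^2$. This yields the formula for $f$, with $x^*=0$ and $\sigma^2=0$. Each $f_i$ is convex and $1$-smooth, so $\alpha=1/(2c)$.

**The mean update.** Wherever $\nabla f_0\ne0$, the ratio $\eta=f_0/(c\|\nabla f_0\|^2)$ lies in $[1/(2c),r/(2c)]$. So the bound $\gamma_b$ never changes the step. Let $U=\eta\nabla f_0$, with $U=0$ where the gradient vanishes.

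For $a,b\ge0$, not both zero, the values of $U$ at the four quarter-turns of $(a,b)$ are
$$U(a,b)=\eta\cdot(a,b/r),\qquad U(-b,a)=\frac{(0,a)}{2c},\qquad U(-a,-b)=0,\qquad U(b,-a)=\frac{(b,0)}{2c}.$$
Summing over these four points $x$ gives
$$\sum U(x)\wedge x=\eta\Big(1-\frac1r\Big)ab\ge\frac{1-1/r}{2c}\,ab.$$
By the Cauchy–Schwarz inequality, we also have
$$\sum\langle U(x),x\rangle=\frac{(a^2+b^2/r)^2}{2c(a^2+b^2/r^2)}+\frac{a^2+b^2}{2c}\le\frac{a^2+b^2}{c}.$$

The eight points $\Omega^ix^t$ form two such groups. If $\chi$ is the polar angle of $x^t$, the two values of $ab$ sum to
$$\tfrac12\|x^t\|^2(|\sin2\chi|+|\cos2\chi|)\ge\tfrac12\|x^t\|^2.$$
Both products are invariant under rotations. With $\tau=(1-1/r)/32$, we conclude that
$$\mathbb E_t[u^t\wedge x^t]\ge\frac\tau c\|x^t\|^2,\qquad\mathbb E_t\langle u^t,x^t\rangle\le\frac1{4c}\|x^t\|^2.\tag{17}$$

**A growing quadratic form.** Let $A_t=(1+\lambda)\,x^t\wedge v^t$. Since $x^{t+1}\wedge v^{t+1}=x^t\wedge v^{t+1}$, relation (3) gives
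$$A_{t+1}-A_t=u^t\wedge x^t-x^t\wedge v^t.$$
Put $W_t=A_t+\tau I_t$. By (5) and (17),
$$\mathbb E_tW_{t+1}-W_t\ge\frac{\tau}{2c}\|x^t\|^2-\|x^t\|\|v^t\|+\tau\kappa\|v^t\|^2.$$
The right-hand side is positive definite in $(\|x^t\|,\|v^t\|)$ exactly when $2\tau^2\kappa>c$. This is the hypothesis $\kappa(1-1/r)^2>512c$.

Since $W_t$ is a fixed quadratic form in $(x^t,v^t)$, the right-hand side is at least $\epsilon W_t$ for some $\epsilon>0$. Therefore
$$\mathbb EW_t\ge(1+\epsilon)^tW_0=(1+\epsilon)^t\tau\|x^0\|^2.$$
It follows that $\mathbb E[\|x^t\|^2+\|x^{t-1}\|^2]$ grows geometrically.

If $\mathbb E\|\overline x^T\|^2$ were bounded, the identity $x^T=(T+1)\overline x^{T+1}-T\overline x^T$ would give $\mathbb E\|x^T\|^2=O(T^2)$, a contradiction. Hence $\limsup_T\mathbb Ef(\overline x^T)=\infty$. ∎
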